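\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\car}{\curvearrowright}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\Mt}{\widetilde M}
\newcommand{\oo}{\mathbin{\overline\otimes}}
\newcommand{\id}{\operatorname{id}}

\title[Unique group-measure space decomposition]{A short proof of the Chifan--Peterson
unique group-measure space decomposition theorem}
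\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chifan and Peterson proved that the II$_1$ factor of any free, ergodic, probability measure
preserving action of a group in their class $\mathcal{CR}$, or of a product of two such groups,
has a unique group measure space Cartan subalgebra. We give a short proof. The case analysis at
the center of the earlier proofs is replaced by two applications of one Hilbert space inequality,
and products are treated by counting traces. The argument works for any finite number of factors.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and Notations}

A free, ergodic, probability measure preserving (p.m.p.) action $\G\car X$ of a countably infinite
group determines a II$_1$ factor $N=L^\infty(X)\rtimes\G$, by the construction of Murray and von
Neumann \cite{MvN}. The subalgebra $L^\infty(X)$ is \emph{Cartan}: it is maximal abelian and its
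normalizer generates $N$. Cartan subalgebras obtained from such a decomposition of $N$ are called
\emph{group measure space Cartan subalgebras}.

The action is \emph{$W^*$-superrigid} if it can be recovered from $N$ up to conjugacy. Singer
\cite{Si55} showed that the pair $L^\infty(X)\subset N$ carries exactly the same information as the
orbit equivalence relation. One can therefore prove $W^*$-superrigidity by establishing
\begin{enumerate}
\item \emph{OE-superrigidity}: the orbit equivalence relation determines the action;
\item \emph{uniqueness}, up to unitary conjugacy, of the group measure space Cartan subalgebra of $N$.
\end{enumerate}

The first uniqueness theorems of this kind, due to Ozawa and Popa \cite{OP} and to Peterson
\cite{Pe10}, concerned profinite actions. Popa and Vaes \cite{PV10} then treated all actions of
certain amalgamated free products, by transferring rigidity from one decomposition of $N$ to
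another. Chifan and Peterson \cite{CP} replaced the free product structure by a cohomological
hypothesis. They considered countable groups $\G$ with the following two properties:
\begin{enumerate}
\item[(C)] some mixing representation of $\G$ has an unbounded $1$-cocycle;
\item[(R)] $\G$ has a nonamenable subgroup $\Omega$ with the relative property (T).
\end{enumerate}
Their class $\mathcal{CR}$ is defined by asking, in addition, that $\G$ and $\Omega$ be i.c.c.
An example is $SL(3,\mathbb Z)\ast\mathbb Z$. Their main theorem is the case $m\le2$,
$\G_i\in\mathcal{CR}$, of the following statement.

\begin{thm*}[Corollary \ref{cor:main} below]
Let $m\ge1$, let $\G_1,\dots,\G_m$ satisfy {\rm(C)} and {\rm(R)}, and let
$\G=\G_1\times\cdots\times\G_m\car X$ be a free, ergodic p.m.p.\ action. If
$N=L^\infty(X)\rtimes\G=L^\infty(Y)\rtimes\La$ for a free p.m.p.\ action $\La\car Y$, then
$uL^\infty(Y)u^*=L^\infty(X)$ for some unitary $u\in N$.
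\end{thm*}

The proof in \cite{CP} uses closable derivations. The simplest earlier proof known to us is that of
Vaes \cite{Va}, who uses instead Sinclair's Gaussian deformation \cite{Sin}; a special case with
$m=1$ is presented along the same lines in Kyed's notes on lectures of Ioana \cite{Ky}. Both
\cite{CP} and \cite{Va} also contain results on relatively mixing representations, which we do not
reprove. Both stop at two factors, and we know of no reference for general $m$. Later uniqueness
theorems, such as those in \cite{PV14,Io15,Ch26}, need other assumptions on the groups: weak
amenability, an amalgamated free product structure, or a form of negative curvature.

We keep the deformation used by Vaes and simplify the two difficult steps of the argument. Write
$A=L^\infty(X)$ and $B=L^\infty(Y)$.

The first step is the criterion of \cite[Theorem 3.2]{CP} and \cite[Theorem 4.1]{Va}. Roughly, if
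the deformation is small on a sequence $v=(v_n)_n$ which normalizes $B$ and whose Fourier
coefficients escape to infinity, then it converges uniformly on the unit ball of $B$. The earlier
proofs give two separate arguments, according to whether or not there is $a\in B$ for which $vav^*$
escapes to infinity. When there is, perhaps only a small part of $vav^*$ escapes, and in \cite{CP}
this part has to be isolated with spectral projections in an ultrapower. We observe that the
distinction is unnecessary. If uniform convergence fails, then (a corner of) $B$ contains
\emph{long} unitaries, which the deformation makes almost orthogonal to $N$. Lemma \ref{lem:key}
says that the conjugate of a long element by $v$ escapes to infinity almost entirely. So we choose a
long $a\in B$, then a much longer $b\in B$, and apply the lemma first to $x=vav^*$ and then to
$xbx^*$. But $xbx^*=b$ is a constant sequence, which gives a contradiction.

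The second step is the passage to products. Let $\Delta:N\to N\oo N$ be the comultiplication of Popa
and Vaes. As in \cite[Section 4]{CP}, uniform convergence spreads from the algebras
$\Delta(L\Omega_k)$ to $\Delta(N)$ and then to $L\La$. We use this to make a count. Each of the $m$
subgroups $\Omega_k$ sends mass at least $1$ to infinity, shared among the $m$ directions $\G_i$.
The direction $\G_i$ receives in total at most $\tau(z_i)$, where $z_i$ is the largest projection
under which the $i$-th deformation converges uniformly on the unit ball of $B$. Hence every $z_i$
equals $1$.

The other ingredients are known. We indicate their sources as they appear and prove them in the form
needed. No result of \cite{CP} or \cite{Va} is assumed. Apart from basic facts on Gaussian actions,
amenability and relative property (T), the proof quotes only Popa's Theorem \ref{thm:popa}.

\vskip 0.1in
\noindent{\bf Organization of the paper.} Sections \ref{sec:int} and \ref{sec:def} contain the
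preliminaries on intertwining and on the deformation. The main inequality and the convergence
criterion are in Section \ref{sec:crit}. Section \ref{sec:transfer} carries the criterion through
the comultiplication. The theorem is proved in Section \ref{sec:main}, and Section \ref{sec:app}
records its consequence for superrigidity.

\vskip 0.1in
\noindent{\bf Notations.} Acting groups are countable and probability spaces are standard. Finite von
Neumann algebras come with a faithful normal tracial state $\tau$ and, except for ultrapowers, have
separable predual. Actions, inclusions and identifications preserve $\tau$. We write $(M)_1$ for the
unit ball of $M$ and $\UU(M)$ for its unitary group. For a unital von Neumann subalgebra $P\subset M$,
the normalizer is $\NN_M(P)$, the conditional expectation is $E_P$, and the basic construction is
$\langle M,e_P\rangle$.

An element of $M=Q\rtimes G$ has a Fourier expansion $x=\sum_gx_gu_g$ with $x_g\in Q$. For
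$F\subset G$ we put $P_F(x)=\sum_{g\in F}x_gu_g\in L^2M$. Fix a free ultrafilter $\omega$ on
$\mathbb N$. Inside $M^\omega$, the algebras $Q^\omega$ and $M$ generate a copy of
$Q^\omega\rtimes G$, and we denote by
\[
\EE:M^\omega\to Q^\omega\rtimes G
\]
the conditional expectation. It is $M$-bimodular. For $x=(x_n)_n$, the $g$-th Fourier coefficient
of $\EE(x)$ is $((x_n)_g)_n$, so
\begin{equation}\label{eq:E}
\|\EE(x)\|_2=\sup_{F\subset G\text{ finite}}\ \lim_{n\to\omega}\|P_F(x_n)\|_2.
\end{equation}
Thus $\|x-\EE(x)\|_2^2$ is the mass which the sequence sends to infinity in $G$.

\section{Intertwining techniques}\label{sec:int}

For von Neumann subalgebras $A,B\subset N$, one writes $B\prec_NA$ if there are nonzero projections
$p\in B$ and $q\in A$, a normal $*$-homomorphism $\psi:pBp\to qAq$, and a nonzero partial isometry
$v\in pNq$ with $xv=v\psi(x)$ for all $x\in pBp$. We will use this relation only through the following
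two results of Popa.

\begin{thm}[{\cite[Theorem 2.1 and Corollary 2.3]{Po06b}, \cite[Theorem A.1]{Po06a}}]\label{thm:popa}
Let $A,B\subset N$ be finite von Neumann algebras.
\begin{enumerate}
\item If $B\nprec_NA$, there are $b_n\in\UU(B)$ with $\|E_A(xb_ny)\|_2\to0$ for all $x,y\in N$.
\item If $N$ is a II$_1$ factor, $A$ and $B$ are Cartan subalgebras, and $B\prec_NA$, then $uBu^*=A$
for some $u\in\UU(N)$.
\end{enumerate}
\end{thm}

When $N=A\rtimes\G$, the unitaries in (1) satisfy $\|P_F(b_n)\|_2\to0$ for all finite $F\subset\G$,
as one sees by taking $x=1$ and $y=u_\g^*$.

Suppose now that $\G=\G_1\times\cdots\times\G_m$, and put $\G_{(i)}=\prod_{j\ne i}\G_j$. Any crossed
product $Q\rtimes\G$ can be written as $(Q\rtimes\G_{(i)})\rtimes\G_i$. We denote by $\EE_i$ the
corresponding expectation onto $(Q\rtimes\G_{(i)})^\omega\rtimes\G_i$.

\begin{lem}\label{lem:union}
Let $w=(w_n)_n$ be a sequence of unitaries in $Q\rtimes\G$ such that $\|P_F(w_n)\|_2\to0$ for all
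finite $F\subset\G$. Then $\sum_{i=1}^m\|w-\EE_i(w)\|_2^2\ge1$.
\end{lem}

\begin{proof}
Let $F_i\subset\G_i$ be finite and $F=F_1\times\cdots\times F_m$. The group $\G$ is covered by $F$ and
the complements of the sets $F_i\times\G_{(i)}$. Hence
\[
1\le\|P_F(w_n)\|_2^2+\sum_{i=1}^m\big(1-\|P_{F_i\times\G_{(i)}}(w_n)\|_2^2\big).
\]
Let $n\to\omega$, let $F_i$ increase to $\G_i$, and use \eqref{eq:E}.
\end{proof}

\section{Background on Gaussian deformations}\label{sec:def}

In this section and the next, $M=Q\rtimes G$, where $Q$ is any finite von Neumann algebra. We fix an
orthogonal representation $\pi:G\to\mathcal O(\HH)$ which is mixing, that is,
$\langle\pi(g)\xi,\eta\rangle\to0$ as $g\to\infty$ for all $\xi,\eta\in\HH$. We also fix an unbounded
map $c:G\to\HH$ with $c(gh)=c(g)+\pi(g)c(h)$. A unitary representation is regarded as an orthogonal
one by taking the real part of the inner product.

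We recall the deformation of \cite[Section 3]{Sin}. The Gaussian algebra $D$ of $\HH$ is the abelian
von Neumann algebra generated by unitaries $W(\xi)$, $\xi\in\HH$, with
\[
W(\xi)W(\eta)=W(\xi+\eta),\qquad\tau(W(\xi))=e^{-\|\xi\|^2}.
\]
The group $G$ acts on $D$ by $g\cdot W(\xi)=W(\pi(g)\xi)$. Put $\Mt=(D\oo Q)\rtimes G\supset M$. By
the cocycle identity, there are trace preserving automorphisms $\al_t$ of $\Mt$ given by
\[
\al_t|_{D\oo Q}=\id,\qquad\al_t(u_g)=W(tc(g))u_g.
\]
They act coordinatewise on $\Mt^\omega$. The sets $MW(\xi)$, $\xi\in\HH$, span a dense subspace of
$L^2\Mt$, and so do the sets $W(\xi)M$. For $x\in M$ and $t\ge0$ the definitions give
\begin{equation}\label{eq:mult}
E_M\big(W(\xi)\al_t(x)W(\eta)\big)=\sum_ge^{-\|\xi+tc(g)+\pi(g)\eta\|^2}x_gu_g.
\end{equation}

The mixing hypothesis enters only through the next lemma, whose idea goes back to Popa
\cite{Po06b}; compare \cite[Lemma 2.4]{CP}.

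\begin{lem}\label{lem:mixing}
If $x\in M^\omega$ and $\EE(x)=0$, then $E_{M^\omega}(yxy')=E_M(y)\,x\,E_M(y')$ for all $y,y'\in\Mt$.
\end{lem}

\begin{proof}
Both sides are $\|\cdot\|_2$-continuous in $y$ and in $y'$ separately. By density and
$M$-bimodularity we may assume that $y=W(\xi)$ and $y'=W(\eta)$. By \eqref{eq:mult} with $t=0$, the
difference of the two sides is obtained from $x=(x_n)_n$ by multiplying the $g$-th Fourier coefficient
of each $x_n$ by
\[
f(g)=e^{-\|\xi+\pi(g)\eta\|^2}-e^{-\|\xi\|^2-\|\eta\|^2}.
\]
For every finite $F\subset G$ we have $\lim_{n\to\omega}\|P_F(x_n)\|_2=0$, so the difference has
$2$-norm at most $\|x\|_2\sup_{g\notin F}|f(g)|$. Since $\pi$ is mixing, $f$ vanishes at infinity.
\end{proof}

For $t>0$ put $\vp_t(x)=E_M(\al_t(x))$ for $x\in M$, and $d_t(x)=\|\al_t(x)-x\|_2$ for $x\in M^\omega$.
If $x\in M$, then \eqref{eq:mult} gives
\begin{equation}\label{eq:norms}
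d_t(x)^2=2\sum_g\big(1-e^{-t^2\|c(g)\|^2}\big)\|x_g\|_2^2,\qquad
\|\vp_t(x)\|_2^2=\tau\big(\al_{\sqrt2\,t}(x)x^*\big).
\end{equation}
So the seminorms $d_t$ on $M^\omega$ increase with $t$, and they tend to $0$ pointwise on $M$ as
$t\to0$. They also satisfy
\[
d_t(x^*)=d_t(x)\le2\|x\|_2,\qquad d_t(xy)\le d_t(x)\|y\|+\|x\|d_t(y).
\]

Call a bounded set $S\subset M$ \emph{rigid} if $\sup_{x\in S}d_t(x)\to0$ as $t\to0$. By the above,
finite sets are rigid, and so are the sum and the product of two rigid sets. A bounded set is rigid
if, for every $\e>0$, it lies within $\|\cdot\|_2$-distance $\e$ of a rigid set.

The next lemma splits a subalgebra into a rigid part and a part containing arbitrarily long
unitaries. Such a maximal projection already appears in the proof of \cite[Theorem 3.2]{CP}, and part
(2) rests on Popa's convexity argument \cite{Po06b}. See \cite{dSHHS} for a general study of rigid
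subalgebras.

\begin{lem}\label{lem:r}
Let $P\subset M$ be a von Neumann subalgebra and let $\GG\subset\UU(P)$ be any group which generates it.
\begin{enumerate}
\item There is a largest projection $r(P)\in M$ such that $(P)_1r(P)$ is rigid. It commutes with
$\NN_M(P)$, and in particular with $P$ and with $P'\cap M$.
\item For every $t>0$ we have $\inf_{u\in\GG}\|\vp_t(u(1-r(P)))\|_2=0$.
\item If $p\in M$ is a projection and $\GG p$ is rigid, then $p\le r(P)$.
\item If $u_g\in P$ for all $g\in G$, then $r(P)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $I=\{a\in M:(P)_1a\text{ is rigid}\}$ is a right ideal. It is $\|\cdot\|_2$-closed in $M$,
hence strongly closed, so $I=r(P)M$ for a unique projection $r(P)$. If $u\in\NN_M(P)$, then
$(P)_1ua=u(P)_1a$. Thus $uI=I$, that is, $ur(P)u^*=r(P)$. Put $q=1-r(P)$.

(2) We first check that for $s>0$ and $y,y'\in\Mt$,
\begin{equation}\label{eq:smooth}
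\{E_M(y\al_s(x)y'):x\in(M)_1\}\quad\text{is rigid}.
\end{equation}
As in Lemma \ref{lem:mixing}, we may assume that $y=W(\xi)$ and $y'=W(\eta)$. Since
$\|\xi+sc(g)+\pi(g)\eta\|\ge s\|c(g)\|-\|\xi\|-\|\eta\|$, the number
\[
K=\sup_g\|c(g)\|\,e^{-\|\xi+sc(g)+\pi(g)\eta\|^2}
\]
is finite. By \eqref{eq:mult} and \eqref{eq:norms}, $d_t\le\sqrt2Kt$ on the set \eqref{eq:smooth}, as
required.

Now suppose that $\|\vp_t(uq)\|_2^2\ge\e>0$ for all $u\in\GG$, and put $s=\sqrt2\,t$. Let $y\in\Mt$ be
the element of least $2$-norm in the $\|\cdot\|_2$-closed convex hull of
$\{\al_s(uq)(uq)^*:u\in\GG\}$. Then $y=yq$, and $\tau(y)\ge\e$ by \eqref{eq:norms}. By uniqueness,
$\al_s(u)yu^*=y$ for $u\in\GG$. Hence $xy^*=y^*\al_s(x)$ for all $x\in P$, and so
\[
xE_M(y^*y)=E_M(y^*\al_s(x)y)\qquad(x\in P).
\]
By \eqref{eq:smooth}, the nonzero element $E_M(y^*y)\in qMq$ lies in $I=(1-q)M$, a contradiction.

(3) and (4). For $x,y\in M$ we have
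\[
|\langle x,y\rangle|=|\langle\al_t(x),\al_t(y)\rangle|\le\|\vp_t(x)\|_2\|y\|_2+\|x\|_2\,d_t(y).
\]
This gives $\tau(pq)\le\|\vp_t(uq)\|_2+d_t(up)$ for $u\in\GG$. By (2),
$\tau(pq)\le\sup_{u\in\GG}d_t(up)$, and letting $t\to0$ proves (3). Similarly,
$\tau(r(P))\le e^{-t^2\|c(g)\|^2}+d_t(u_gr(P))$ for $g\in G$. Letting $\|c(g)\|\to\infty$ and then
$t\to0$ proves (4).
\end{proof}

\section{A criterion for uniform convergence of Gaussian deformations}\label{sec:crit}

The following inequality is our main tool. Informally, if $x$ escapes to infinity, the deformation
hardly moves $x$ and $y$, and $b$ is long, then $xby$ escapes to infinity as well.

\begin{lem}\label{lem:key}
For all $x,y\in(M^\omega)_1$, $b\in(M)_1$ and $t>0$,
\[
\|\EE(xby)\|_2\le\|\EE(x)\|_2+d_t(x)+d_t(y)+2\|\vp_t(b)\|_2.
\]
\end{lem}

\begin{proof}
Denote the right side by $C$. Put $h=\EE(xby)$, $x_0=x-\EE(x)$ and $b_0=\al_t(b)-\vp_t(b)$. The element
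$\al_t(xby)$ is within $\|\cdot\|_2$-distance $d_t(x)+d_t(y)$ of
\[
x\al_t(b)y=\EE(x)\al_t(b)y+x_0\vp_t(b)y+x_0b_0y.
\]
As $\|x_0\|\le2$, it follows that $\|\al_t(xby)-x_0b_0y\|_2\le C$.

We have $\EE(x_0)=0$ and $E_M(b_0)=0$. So for $g\in G$ and $a\in Q^\omega$, Lemma \ref{lem:mixing} gives
\[
\langle x_0b_0y,\al_t(u_ga)\rangle=\tau\big(a^*E_{M^\omega}(\al_t(u_g)^*x_0b_0)\,y\big)=0.
\]
Since $h$ is in the closed span of the elements $u_ga$, we get $x_0b_0y\perp\al_t(h)$. Therefore
\[
\|h\|_2^2=\langle xby,h\rangle=\langle\al_t(xby)-x_0b_0y,\al_t(h)\rangle\le C\|h\|_2.\qedhere
\]
\end{proof}

Part (1) of the next theorem takes the place of \cite[Lemma 3.1 and Theorem 3.2]{CP} and
\cite[Theorem 4.1]{Va}. Part (2) is a form of Peterson's theorem on normalizers
\cite[Theorem 4.5]{Pe09}; see also \cite[Theorem 2.5]{CP}.

\begin{thm}\label{thm:crit}
Let $P\subset M$ be a von Neumann subalgebra, let $q=1-r(P)$, and let $v=(v_n)_n$ with
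$v_n\in\NN_M(P)$.
\begin{enumerate}
\item If $P$ is abelian, then for every $t>0$,
\begin{equation}\label{eq:six}
\|q\|_2\le\|\EE(vq)\|_2+6\,d_t(vq).
\end{equation}
In particular, if $P$ is abelian and $\{v_n\}_n$ is rigid, then $\EE(vq)=vq$.
\item If $P$ is generated by a group $\GG\subset\UU(P)$ such that
$\{u^*v_nu:u\in\GG,\ n\in\mathbb N\}$ is rigid, then $\EE(vq)=vq$.
\end{enumerate}
\end{thm}

\begin{proof}
Recall that $q$ commutes with $P$ and with $v$. Since $\EE$ is an orthogonal projection and
$\|vq\|_2=\|q\|_2$, the equality $\EE(vq)=vq$ holds as soon as $\|q\|_2\le\|\EE(vq)\|_2$.

(1) Fix $t,\e>0$. Using Lemma \ref{lem:r}(2) twice, choose successively $a\in\UU(P)q$, a number
$s\in(0,t]$, and $b\in\UU(P)q$ such that
\[
\|\vp_t(a)\|_2\le\e,\qquad d_s(a)\le\e,\qquad\|\vp_s(b)\|_2\le\e.
\]
Put $x=(vq)a(vq)^*$. Then $d_s(x)\le2d_t(vq)+\e$, and Lemma \ref{lem:key} gives
\[
\|\EE(x)\|_2\le\|\EE(vq)\|_2+2d_t(vq)+2\e.
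\]
Both $x$ and $b$ are unitaries of the abelian algebra $(Pq)^\omega$, so $xbx^*=b\in M$. A second
application of Lemma \ref{lem:key}, now with parameter $s$, gives
\[
\|q\|_2=\|\EE(xbx^*)\|_2\le\|\EE(x)\|_2+2d_s(x)+2\e\le\|\EE(vq)\|_2+6d_t(vq)+6\e.
\]
This proves \eqref{eq:six}. For the last assertion, let $t\to0$.

(2) For $u\in\GG$ we have $uq=(vq)(uq)(u^*v^*u)$. By Lemma \ref{lem:key},
\[
\|q\|_2\le\|\EE(vq)\|_2+d_t(vq)+\sup_{u'\in\GG}d_t(u'^*vu')+2\|\vp_t(uq)\|_2.
\]
The infimum over $u$ of the last term is $0$, by Lemma \ref{lem:r}(2). Now let $t\to0$.
\end{proof}

\begin{rem}
To read \eqref{eq:six} as a convergence criterion, suppose that $P$ is abelian and that there are
sequences $v$ in $\NN_M(P)$ with $\EE(v)=0$ and $\lim_{t\to0}d_t(v)$ arbitrarily small. Then
\eqref{eq:six} forces $q=0$, so $\al_t\to\id$ uniformly on $(P)_1$.
\end{rem}

\section{A transfer lemma}\label{sec:transfer}

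Let $N=B\rtimes\La$ with $B$ abelian, and denote the canonical unitaries by $v_\la$. Following
\cite{PV10}, define the trace preserving embedding
\[
\Delta:N\to N\oo N,\qquad\Delta(bv_\la)=bv_\la\otimes v_\la\quad(b\in B,\ \la\in\La).
\]
Let $x=\sum_\la b_\la v_\la\in N$ and let $T$ be a bounded operator from $L^2N$ to a Hilbert space. The
vectors $b_\la v_\la$ are orthogonal, so
\begin{equation}\label{eq:avg}
\|(1\otimes T)\Delta(x)\|^2=\sum_\la\|b_\la\|_2^2\,\|Tv_\la\|^2.
\end{equation}

The first lemma is the standard amenability argument from \cite[Lemma 3.2]{PV10}; the bimodule
computation is also in \cite[Lemma 4.1]{CP}.

\begin{lem}\label{lem:escape}
Suppose that also $N=A\rtimes\G$ with $A$ abelian, and let $\Omega<\G$ be nonamenable. Then there are
$\g_n\in\Omega$ such that $\|(1\otimes P_F)\Delta(u_{\g_n})\|_2\to0$ for all finite $F\subset\G$.
\end{lem}

\begin{proof}
Otherwise there are a finite $F\subset\G$ and $\e>0$ with $\|(1\otimes P_F)\Delta(u_\g)\|_2^2\ge\e$ for
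all $\g\in\Omega$. Regard $\KK=L^2N\otimes L^2\langle N,e_A\rangle$ as an $N$-bimodule through $\Delta$.
Since $P_F=\sum_{h\in F}u_he_Au_h^*$, we have
\[
\big\langle\Delta(u_\g)(1\otimes e_A)\Delta(u_\g)^*,\,1\otimes P_F\big\rangle
=\|(1\otimes P_F)\Delta(u_\g)\|_2^2\ge\e\qquad(\g\in\Omega).
\]
So the conjugation representation of $\Omega$ on $\KK$ has a nonzero invariant vector, namely the vector
of least norm in the closed convex hull of the orbit of $1\otimes e_A$.

As $A$ and $B$ are amenable, $L^2\langle N,e_A\rangle$ and $L^2\langle N,e_B\rangle$ are weakly contained
in the coarse bimodule $L^2N\otimes L^2N$. Thus $\KK$ is weakly contained in
$\LL=L^2N\otimes(L^2N\otimes L^2N)$, with the actions
\[
bv_\la\cdot(\xi_1\otimes\xi_2\otimes\xi_3)\cdot b'v_{\la'}
=bv_\la\xi_1b'v_{\la'}\otimes v_\la\xi_2\otimes\xi_3v_{\la'}.
\]
Let $(\eta_j)_j$ be an orthonormal basis of $L^2B$. The vectors
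$\zeta=1\otimes v_\mu\eta_j\otimes\eta_k$, with $\mu\in\La$, generate the bimodule $\LL$. By the displayed
formula, any two of them satisfy
\[
\langle x\cdot\zeta\cdot y,\zeta'\rangle=\delta_{\zeta,\zeta'}\,\tau(E_B(x)E_B(y))\qquad(x,y\in N).
\]
Hence $\LL$ is a multiple of $L^2\langle N,e_B\rangle$, and $\KK$ is weakly contained in the coarse
bimodule. On the coarse bimodule, conjugation by $\Omega$ is a multiple of the regular representation. So
the regular representation of $\Omega$ weakly contains the trivial one, contradicting nonamenability.
\end{proof}

The transfer of rigidity of \cite{PV10} now amounts to averaging \eqref{eq:six} over $\La$. Suppose that
$N$ also has a decomposition $N=Q\rtimes G$ as in Section \ref{sec:def}. Then so does
$N\oo N=(N\oo Q)\rtimes G$, where $G$ acts trivially on the first factor. Its canonical unitaries are
$1\otimes u_g$, its deformation is $\id\otimes\al_t$, and its Fourier projections are $1\otimes P_F$. We
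use the symbols $\al_t$, $d_t$, $\EE$ and $r(\cdot)$ for both algebras. Note that $r(B)$ is central in $N$,
because it commutes with $\NN_N(B)$.

\begin{lem}\label{lem:transfer}
Let $q=1-r(B)$ and $\hat q=1\otimes q$. Let $x_n\in\UU(N)$ be such that $\{\Delta(x_n)\}_n$ is rigid, and
put $w=(\Delta(x_n))_n$. Then $\EE(w\hat q)=w\hat q$.
\end{lem}

\begin{proof}
Fix $t,\e>0$. There is a finite $F\subset G$ such that
\begin{equation}\label{eq:finite}
\|q\|_2-\e\le\|P_F(v_\la q)\|_2+6\,d_t(v_\la q)\qquad\text{for all }\la\in\La.
\end{equation}
Indeed, otherwise we take finite sets $F_n$ increasing to $G$ and elements $\la_n$ violating
\eqref{eq:finite} for $F_n$. In view of \eqref{eq:E}, the sequence $(v_{\la_n})_n$ then violates
\eqref{eq:six} for $P=B$.

If $x=\sum_\la b_\la v_\la$ is unitary, the weights $\|b_\la\|_2^2$ sum to $1$. Average \eqref{eq:finite}
with these weights. The Cauchy--Schwarz inequality and \eqref{eq:avg}, applied to $T\xi=P_F(\xi q)$ and to
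$T\xi=(\al_t-\id)(\xi q)$, give
\[
\|q\|_2-\e\le\|(1\otimes P_F)(\Delta(x)\hat q)\|_2+6\,d_t(\Delta(x)\hat q).
\]
Taking $x=x_n$ and $n\to\omega$, we obtain $\|w\hat q\|_2-\e\le\|\EE(w\hat q)\|_2+6d_t(w\hat q)$. Now let
$\e\to0$ and $t\to0$.
\end{proof}

\section{Uniqueness of group measure space Cartan subalgebras}\label{sec:main}

We use the relative property (T) of a pair $\Omega<\G$ in the following equivalent form \cite{Jo}:
normalized positive definite functions on $\G$ which converge to $1$ pointwise do so uniformly on $\Omega$.

\begin{thm}\label{thm:main}
Let $\G=\G_1\times\cdots\times\G_m$, where each $\G_i$ satisfies {\rm(C)} and {\rm(R)}. If
$N=A\rtimes\G=B\rtimes\La$ with $A$ and $B$ abelian, then $B\prec_NA$.
\end{thm}

\begin{proof}
Both $N$ and $N\oo N=(N\oo A)\rtimes\G$ are crossed products by $\G$. For each $i$ we may therefore apply
Sections \ref{sec:def}--\ref{sec:transfer} to them, with $G=\G_i$ and the cocycle given by (C). We call
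this working \emph{in direction $i$}. Let $z_i$ be the central projection $r(B)\in N$ computed in
direction $i$.

Let $\Omega_k<\G_k$ be given by (R). By Lemmas \ref{lem:escape} and \ref{lem:union}, there are
$\g_{k,n}\in\Omega_k$ such that the unitaries $w_k=(\Delta(u_{\g_{k,n}}))_n$ satisfy
\begin{equation}\label{eq:rows}
\sum_{i=1}^m\|w_k-\EE_i(w_k)\|_2^2\ge1\qquad\text{for every }k.
\end{equation}
We claim that
\begin{equation}\label{eq:cols}
\sum_{k=1}^m\|w_k-\EE_i(w_k)\|_2^2\le\tau(z_i)\qquad\text{for every }i.
\end{equation}

Fix $i$ and work in direction $i$. The functions $\g\mapsto\tau(\al_t(\Delta(u_\g))\Delta(u_\g)^*)$ are
positive definite on $\G$ and tend to $1$ pointwise as $t\to0$. Hence each set
$\{\Delta(u_\g):\g\in\Omega_k\}$ is rigid. Consider the projections
\[
p_0=r(\Delta(A)),\qquad p_l=r(\Delta(L\G_l))\quad(1\le l\le m)
\]
in $N\oo N$. The unitaries $\Delta(u_\g)$ normalize all these algebras, so by Lemma \ref{lem:r}(1) the
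projections $p_0,\dots,p_m$ commute with $\Delta(L\G)$. For $l\ge1$, the projection $p_l$ also commutes
with the relative commutant of $\Delta(L\G_l)$. So $p_0,\dots,p_m$ commute with one another, and we can
define projections
\[
f=(1\otimes z_i)\prod_{l=0}^mp_l,\qquad
f_k=(1\otimes z_i)\prod_{0\le l\le m,\ l\ne k}p_l\quad(1\le k\le m).
\]

We have $(w_k-\EE_i(w_k))(1-p)=0$ for each factor $p$ of $f_k$. For $p=1\otimes z_i$ this is Lemma
\ref{lem:transfer}. For $p=p_0$ it is Theorem \ref{thm:crit}(1). For $p=p_l$ with $l\ne0,k$ it is Theorem
\ref{thm:crit}(2), because $\G_l$ commutes with $\Omega_k$. Consequently
\[
\|w_k-\EE_i(w_k)\|_2^2=\|w_kf_k-\EE_i(w_kf_k)\|_2^2\le\tau(f_k).
\]
Since $f_k\le1\otimes z_i$ and $f_kf_l=f$ for $k\ne l$, the claim \eqref{eq:cols} will follow if $f=0$.

For $a\in\UU(A)$ and $\g_l\in\G_l$, the elements
\[
\Delta(au_{\g_1}\cdots u_{\g_m})f
=\big(\Delta(a)p_0\big)\big(\Delta(u_{\g_1})p_1\big)\cdots\big(\Delta(u_{\g_m})p_m\big)(1\otimes z_i)
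\]
lie in a product of rigid sets. By Lemma \ref{lem:r}(3), $f\le r(\Delta(N))$, and so
$\{\Delta(v_\la)f:\la\in\La\}$ is rigid. For $b\in\UU(B)$ and $\la\in\La$ we have
\[
(1\otimes bv_\la)f=(v_\la^*\otimes bz_i)\,\Delta(v_\la)f
\qquad\text{and}\qquad d_t(v_\la^*\otimes bz_i)=d_t(bz_i).
\]
As $(B)_1z_i$ is rigid, the elements $(1\otimes bv_\la)f$ form a rigid set as well. By Lemma
\ref{lem:r}(3) and (4), $f\le r(1\otimes N)=0$. This proves \eqref{eq:cols}.

Summing \eqref{eq:rows} over $k$ and \eqref{eq:cols} over $i$ gives $m\le\sum_i\tau(z_i)$. Hence $z_i=1$
for all $i$, that is, $(B)_1$ is rigid in every direction. Let $b=(b_n)_n$ be any sequence in $\UU(B)$.
Apply Theorem \ref{thm:crit}(2) in direction $i$ with $P=M=N$, $\GG=\NN_N(B)$ and $v=b$. Here $q=1$ by
Lemma \ref{lem:r}(4), so $\EE_i(b)=b$ for every $i$. By Lemma \ref{lem:union}, we cannot have
$\|P_F(b_n)\|_2\to0$ for all finite $F\subset\G$. Theorem \ref{thm:popa}(1) now gives $B\prec_NA$.
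\end{proof}

\begin{cor}\label{cor:main}
Let $\G$ be as in Theorem \ref{thm:main} and let $\G\car X$ be a free, ergodic p.m.p.\ action. If
$N=L^\infty(X)\rtimes\G=L^\infty(Y)\rtimes\La$ for a free p.m.p.\ action $\La\car Y$, then
$uL^\infty(Y)u^*=L^\infty(X)$ for some $u\in\UU(N)$.
\end{cor}

\begin{proof}
The algebra $N$ is a II$_1$ factor, so the two decompositions define the same trace. Both actions are free,
so $L^\infty(X)$ and $L^\infty(Y)$ are Cartan subalgebras. Apply Theorem \ref{thm:main} and then Theorem
\ref{thm:popa}(2).
\end{proof}

\section{\texorpdfstring{$W^*$}{W*}-superrigidity applications}\label{sec:app}

The applications in \cite[Section 6]{CP} come from combining the case $m=2$ of the next statement with the
orbit equivalence rigidity theorems of Popa \cite{Po08} and of Monod and Shalom \cite{MS}.

\begin{cor}
Let $\G\car X$ be as in Corollary \ref{cor:main}, and let $\La\car Y$ be a free, ergodic p.m.p.\ action with
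$L^\infty(Y)\rtimes\La\cong L^\infty(X)\rtimes\G$. Then the two actions are orbit equivalent. In particular,
if $\G\car X$ is OE-superrigid, then it is $W^*$-superrigid.
\end{cor}

\begin{proof}
By Corollary \ref{cor:main}, after composing with an inner automorphism we may assume that the isomorphism
maps $L^\infty(Y)$ onto $L^\infty(X)$. By \cite{Si55}, such an isomorphism induces an orbit equivalence.
\end{proof}

\end{document}
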